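\documentclass[pra,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Exact three-body collision vertex and quasiparticle decay in a
nearly-one-dimensional Bose gas at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bosons in a tight waveguide acquire a three-body interaction that destroys the
integrability of the Lieb-Liniger model. We calculate its transition matrix
element exactly, for any repulsive coupling and any numbers of atoms and
excitations. On the energy shell it is a single determinant multiplied by the
squared change of the third conserved charge. From it we obtain, at arbitrary
coupling, the vertex for collisions with small momentum transfer, the decay
rate of a slow quasiparticle, and the low-temperature Fokker-Planck
coefficients. For a quasicondensate we find one closed formula for processes
with any number of Bogoliubov quasiparticles.
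\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}
The elementary excitations of one-dimensional (1D) bosons with contact
repulsion live forever, because the Lieb-Liniger model \cite{LL} that
describes them is integrable. In an atomic waveguide this is only approximately
so. Virtual transitions to excited radial modes generate a three-body
interaction \cite{Muryshev,MSS,TPG}, which makes the excitations decay. The
basic quantity in the theory of this decay is the matrix element of the
three-body term between states of equal energy and momentum.

For weak coupling, Tan, Pustilnik and Glazman \cite{TPG} found the relaxation
rate of a fast particle. Mazets \cite{Mazets} calculated the vertex for the
splitting of one Bogoliubov quasiparticle into three and derived kinetic and
Fokker-Planck equations from it, leaving processes of higher order open.
Ristivojevic and Matveev \cite{RM14,RM16} obtained the zero-temperature decay
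rate of the weakly interacting gas across the Bogoliubov spectrum. At the
lowest momenta $k$ the excitations are fermions and decay at a rate
proportional to $k^8$. Matveev and Furusaki \cite{MF} related its coefficient
to the spectrum of a general quantum liquid, and Ref.~\cite{RM16} evaluated it
for weak coupling.

Stronger coupling calls for the Bethe ansatz. Matrix elements of the density
\cite{Slavnov} and of the local two-body operator \cite{PC} are single
determinants, and the former have been used to build collision integrals for
coupled tubes \cite{PGK,LP}. For the three-body operator the mean value is known
in compact form \cite{KCI,Pozsgay}. The best off-diagonal result we know of is
that of Pozsgay \cite{Pozsgay}, a sum of $\binom N3$ determinants for $N$ atoms.

In this paper we (i) reduce the off-diagonal element to two determinants,
Eq.~(\ref{main}), and on the energy shell to one, Eq.~(\ref{shell});
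(ii) evaluate it in the thermodynamic limit for small momentum transfer,
Eq.~(\ref{small}); (iii) find the Bogoliubov vertex with any number of lines,
Eq.~(\ref{Mr}); and (iv) calculate the $k^8$ decay rate, Eq.~(\ref{rate}), and
the Fokker-Planck coefficients at arbitrary coupling.

\section{Physical model}
\label{sec:2}
We set $\hbar$, $k_\mathrm{B}$ and the atomic mass to 1. On a ring of length
$L$ the Hamiltonian is $\hat H=\hat H_\mathrm{LL}+\hat H_\mathrm{3b}$, where
\begin{align}
\hat H_\mathrm{LL}&=\frac12\int_0^Ldz\,\big(\partial_z\hat\psi^\dag
\partial_z\hat\psi+c\,\hat\psi^{\dag2}\hat\psi^2\big),\\
\hat H_\mathrm{3b}&=-\alpha\int_0^Ldz\,\hat\psi^{\dag3}\hat\psi^3 .
\end{align}
For a harmonic waveguide of radial size $l_\perp$ and scattering length
$a_s\ll l_\perp$ one has $c=2a_s/l_\perp^2$ and
$\alpha=2\ln(4/3)\,a_s^2/l_\perp^2$ \cite{TPG}. We treat $\hat H_\mathrm{3b}$ as
a perturbation and put no restriction on $\gamma=c/n>0$, where $n=N/L$.

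We use the notation $\lambda_{jl}=\lambda_j-\lambda_l$,
$\varphi_{jl}=\varphi(\lambda_{jl})$ and
\begin{equation}
f(a,b)=1-\frac{ic}{a-b},\qquad \varphi(x)=\frac{2c}{x^2+c^2}.
\end{equation}
If an argument of $f$ is a set, a product over its elements is implied. An
eigenstate $|\lambda\rangle$ of $\hat H_\mathrm{LL}$ is the integral of
$\chi_\lambda\hat\psi^\dag(z_1)\cdots\hat\psi^\dag(z_N)|0\rangle$ over
$z_1<\dots<z_N$, with
\begin{equation}
\chi_\lambda=\sum_P e^{i\sum_j\lambda_{Pj}z_j}
\prod_{j<l}f(\lambda_{Pl},\lambda_{Pj}).
\end{equation}
Here $P$ runs over permutations. The rapidities are real and obey the Bethe
equations
\begin{equation}
e^{i\lambda_jL}=\prod_{l\ne j}
\frac{f(\lambda_l,\lambda_j)}{f(\lambda_j,\lambda_l)} .
\label{BE}
\end{equation}
The quantum numbers of the state are $\vartheta_\lambda(\lambda_j)/2\pi$, where
$\vartheta_\lambda(x)=Lx+2\sum_l\arctan[(x-\lambda_l)/c]$. Its squared norm is
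$\Pi_\lambda\det G_\lambda$ \cite{Gaudin,KBI}, with
\begin{equation}
\Pi_\lambda=\prod_{j<l}\Big(1+\frac{c^2}{\lambda_{jl}^2}\Big),\quad
(G_\lambda)_{jl}=\delta_{jl}\vartheta_\lambda'(\lambda_j)-\varphi_{jl}.
\end{equation}

We need the quantity
\begin{equation}
F_N=\langle\mu|\hat\psi^{\dag3}(0)\hat\psi^3(0)|\lambda\rangle
\end{equation}
for two eigenstates that have no rapidity in common, which is the generic case.
The changes of the conserved charges are
\begin{equation}
\Delta_m=\sum_j(\lambda_j^m-\mu_j^m).
\end{equation}
Conservation of momentum and energy defines the energy shell,
$\Delta_1=\Delta_2=0$.

\subsection{Overview of the recursion procedure}
\label{sec:2.1}
Obviously $F_1=F_2=0$. Since $\chi_\lambda(0,0,0)=3!$ for three particles,
$F_3=36$. After $L$ is eliminated by Eq.~(\ref{BE}), $F_N$ becomes a rational
function with three properties.

(a) It is symmetric in the $\lambda$'s and in the $\mu$'s. Its product with
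${\cal P}=\prod_{j,k}(\lambda_j-\mu_k)$ is a polynomial in $\lambda$, $\mu$
and $c$.

(b) It is homogeneous of degree $3-N$ in $(\lambda,\mu,c)$.

(c) As $\mu_N\to\lambda_N=x$,
\begin{equation}
(\lambda_N-\mu_N)F_N\to\Omega(x)F_{N-1},
\label{rec}
\end{equation}
\begin{equation}
\Omega(x)=i\big[f(x,\tilde\lambda)f(\tilde\mu,x)
-f(\tilde\lambda,x)f(x,\tilde\mu)\big].
\end{equation}
A tilde means that the $N$th rapidities are omitted.

Recursions of this kind are due to Izergin and Korepin \cite{IK,KBI}, and
Piroli and Calabrese \cite{PC} used them to prove determinant formulas. To fix
the normalization we derive (a)--(c) from Gaudin's formula \cite{Gaudin} for the
integral of $\chi_\mu^*\chi_\lambda$ over $0<z_1<\dots<z_M<\infty$:
\begin{multline}
Z(\mu|\lambda)=\frac{\prod_{j,k}(\mu_k-\lambda_j-ic)}
{\prod_{j<l}(\lambda_l-\lambda_j)(\mu_j-\mu_l)}\\
\times\det_{j,k}\frac{i}{(\lambda_j-\mu_k)(\mu_k-\lambda_j-ic)} .
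\label{Z}
\end{multline}
It is defined by continuation from $\mathrm{Im}\,\lambda_j>0$. By reflection,
the integral over the negative half-line is $Z(\lambda|\mu)$.

$F_N$ is the integral of $\chi_\mu^*\chi_\lambda$ over $0<z_4<\dots<z_N<L$ at
$z_1=z_2=z_3=0$. An ordered integral of an exponential over $(0,L)$ is a sum of
products, in which the first few coordinates run over the half-line $z>0$ and
the others over the half-line $z<L$. Let $\lambda_\mathrm{I}$ and
$\lambda_\mathrm{II}$ be the rapidities of these two groups, and
$\lambda_\mathrm{o}$ the three rapidities at the origin. The wave function
supplies the factor
$3!\,f(\lambda_\mathrm{I},\lambda_\mathrm{o})
f(\lambda_\mathrm{II},\lambda_\mathrm{o})
f(\lambda_\mathrm{II},\lambda_\mathrm{I})e^{iL\sum\lambda_\mathrm{II}}$.
Eq.~(\ref{BE}) removes the exponential and reverses the arguments of the last
two $f$'s. Hence
\begin{multline}
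F_N=36\sum f(\lambda_\mathrm{I},\lambda_\mathrm{o})
f(\lambda_\mathrm{o},\lambda_\mathrm{II})
f(\lambda_\mathrm{I},\lambda_\mathrm{II})Z(\mu_\mathrm{I}|\lambda_\mathrm{I})\\
\times f(\mu_\mathrm{o},\mu_\mathrm{I})f(\mu_\mathrm{II},\mu_\mathrm{o})
f(\mu_\mathrm{II},\mu_\mathrm{I})Z(\lambda_\mathrm{II}|\mu_\mathrm{II}),
\end{multline}
where the sum runs over partitions of both sets into groups of matching sizes.

The poles of this sum at $\lambda_j=\lambda_l$ and $\mu_j=\mu_l$ are at most
simple, so they cancel by symmetry. This gives (a), and power counting gives
(b). A pole at $\mu_N=\lambda_N$ occurs only if both rapidities belong to group
I or both to group II. By Eq.~(\ref{Z}), these two cases produce the two terms
of $\Omega$, which gives (c).

Properties (a)--(c) and the value of $F_3$ determine $F_N$. Indeed, let two
sequences with these properties agree for $N-1$ particles, $N\ge4$. By (a) and
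(c), their difference for $N$ particles has no poles and is a polynomial. By (b)
its degree is negative, so it vanishes.

\subsection{Determinant solutions of the recursion}
\label{sec:2.2}
We introduce
\begin{equation}
Y(x)=\prod_j\frac{x-\mu_j}{x-\lambda_j}=1+\sum_j\frac{w_j}{x-\lambda_j},
\label{Y}
\end{equation}
\begin{equation}
W(x)=\sum_l\varphi(x-\lambda_l)w_l=i[Y(x+ic)-Y(x-ic)],
\label{W}
\end{equation}
so that $w_j=\prod_k(\lambda_j-\mu_k)/\prod_{l\ne j}\lambda_{jl}$. The moments
$s_m=\sum_jw_j\lambda_j^m$ are polynomials in the $\Delta$'s, as expanding
Eq.~(\ref{Y}) at large $x$ shows:
\begin{equation}
1+\sum_{m\ge0}\frac{s_m}{x^{m+1}}=\exp\sum_{m\ge1}\frac{\Delta_m}{mx^m}.
\label{sm}
\end{equation}

Next we define an off-diagonal counterpart of $G_\lambda$,
\begin{equation}
{\cal G}_{jl}=\delta_{jl}\,W(\lambda_j)/w_j-\varphi_{jl}.
\label{calG}
\end{equation}
Its quadratic form is
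\begin{equation}
\xi^T{\cal G}\xi=\sum_{j<l}\varphi_{jl}w_jw_l
\Big(\frac{\xi_j}{w_j}-\frac{\xi_l}{w_l}\Big)^2 .
\label{lap}
\end{equation}
Thus ${\cal G}w=0$, and ${\cal G}$ is a rescaled graph Laplacian. By
Kirchhoff's theorem (applied to $G_\lambda$ in Ref.~\cite{KSV}), its adjugate is
$(\mathrm{adj}\,{\cal G})_{jl}=w_jw_l{\cal T}_{\lambda\mu}$, where
\begin{equation}
{\cal T}_{\lambda\mu}=\frac{\det_{j,l<N}{\cal G}_{jl}}{w_N^2}
=\sum_\mathrm{trees}\ \prod_{(jl)}\varphi_{jl}\prod_jw_j^{d_j-2}.
\label{T}
\end{equation}
The sum runs over trees on the vertices $1,\dots,N$, with edges $(jl)$ and
vertex degrees $d_j$.

Let $U$ and $U'$ be $N\times p$ matrices, each column of which has the form
$(\lambda_1^m,\dots,\lambda_N^m)^T$ with a fixed $m\ge0$. Consider the bordered
determinant
\begin{equation}
{\cal B}=(-1)^p\det\begin{pmatrix}{\cal G}&U\\ U'^{\,T}&0\end{pmatrix}.
\label{B}
\end{equation}
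We show that $c^{p-N}\Pi_\lambda{\cal B}$ has property (a) and that
$\Pi_\lambda{\cal B}$ has property (c).

The symmetry is evident. By Eq.~(\ref{lap}) each $\varphi_{jl}$ multiplies a
matrix of rank one. Therefore ${\cal B}$ is at most linear in each
$\varphi_{jl}$, and it is homogeneous of degree $N-p$ in all of them. It follows
that ${\cal B}\prod_{j<l}(\lambda_{jl}^2+c^2)$ has no poles at
$\lambda_{jl}=\pm ic$ and is a polynomial in $c$ divisible by $c^{N-p}$. Since
$\prod_jw_j=\pm{\cal P}/\prod_{j<l}\lambda_{jl}^2$,
\begin{equation}
{\cal P}\,\Pi_\lambda{\cal B}=\pm\,{\cal B}\prod_jw_j
\prod_{j<l}(\lambda_{jl}^2+c^2).
\end{equation}
The product ${\cal B}\prod_jw_j$ is obtained by multiplying column $l$ in
Eq.~(\ref{B}) by $w_l$, for $l\le N$. This removes all factors $1/w_j$, so only
poles at $\lambda_j=\lambda_l$ remain to be excluded.

To exclude them, we multiply these $N$ columns from the right by the Vandermonde
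matrix $\lambda_l^m$, $0\le m<N$. The entries of the last $p$ rows become
moments $s_m$. Those of row $j\le N$ become
\begin{equation}
\oint\frac{dx}{2\pi i}\,\varphi(\lambda_j-x)(\lambda_j^m-x^m)Y(x),
\end{equation}
where the contour encircles the $\lambda$'s within $|\mathrm{Im}\,x|<c$. All
entries are now analytic at real $\lambda_j=\lambda_l$, and rows $j$ and $l$
coincide there. The new determinant is thus divisible by the Vandermonde
determinant, which proves (a).

As $\mu_N\to\lambda_N=x$ we have $w_N\approx(\lambda_N-\mu_N)\tilde Y(x)$, while
$W$ and the other $w_j$ tend to their values for $N-1$ particles. The only
divergent entry in Eq.~(\ref{B}) is ${\cal G}_{NN}$, and its cofactor gives
${\cal B}$ for $N-1$ particles. So $\Pi_\lambda{\cal B}$ obeys Eq.~(\ref{rec})
with the coefficient
$f(x,\tilde\lambda)f(\tilde\lambda,x)\tilde W(x)/\tilde Y(x)$. This equals
$\Omega(x)$, by Eq.~(\ref{W}), the identity
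$\tilde Y(x+ic)/\tilde Y(x)=f(\tilde\mu,x)/f(\tilde\lambda,x)$ and its complex
conjugate. This proves (c).

We need two cases. For $p=1$, with powers $m$ and $m'$, we have
${\cal B}=s_ms_{m'}{\cal T}_{\lambda\mu}$. For $p=2$, with $U=U'$ made of the
columns $1$ and $\lambda_j$, we write ${\cal B}={\cal D}_{\lambda\mu}$.

\section{Transition matrix element}
\label{sec:3}
For all $N$ and all $c>0$,
\begin{widetext}
\begin{equation}
F_N=\Pi_\lambda\left[\left(\frac{s_0s_4-4s_1s_3+3s_2^2}{c^2}
+s_0s_2-s_1^2\right){\cal T}_{\lambda\mu}
-\frac2c\,{\cal D}_{\lambda\mu}\right].
\label{main}
\end{equation}
\end{widetext}
We modelled this combination on the mean value found in
Refs.~\cite{KCI,Pozsgay}.

By Sec.~\ref{sec:2.2}, the right-hand side has properties (a) and (c) for
$N\ge3$. Power counting gives (b). It therefore suffices to check $N\le3$. We
write the square bracket as
\begin{equation}
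\frac1{c^2}\sum_{j<l}\lambda_{jl}^2(\lambda_{jl}^2+c^2)
(\mathrm{adj}\,{\cal G})_{jl}-\frac2c\,{\cal D}_{\lambda\mu}.
\label{br}
\end{equation}
For $N=1$ both terms vanish. For $N=2$ they cancel, because
$(\mathrm{adj}\,{\cal G})_{12}=\varphi_{12}$ and
${\cal D}_{\lambda\mu}=\lambda_{12}^2$. For $N=3$ we have
$(\mathrm{adj}\,{\cal G})_{12}=\varphi_{12}{\cal G}_{33}
+\varphi_{13}\varphi_{23}$, and ${\cal D}_{\lambda\mu}=\xi^T{\cal G}\xi$ with
$\xi=(\lambda_{23},\lambda_{31},\lambda_{12})$. The diagonal entries of
${\cal G}$ drop out of Eq.~(\ref{br}). The remainder, multiplied by
$\Pi_\lambda$, is
\begin{equation}
\frac{4\big[\sum_j\xi_j(\xi_j^2+c^2)\big]^2}{(\xi_1\xi_2\xi_3)^2}=36,
\end{equation}
since $\sum_j\xi_j=0$ and $\sum_j\xi_j^3=3\xi_1\xi_2\xi_3$. This completes the
proof of Eq.~(\ref{main}).

On the energy shell Eq.~(\ref{sm}) gives $s_0=s_1=0$ and $s_2=\Delta_3/3$. The
bordered matrix that defines ${\cal D}_{\lambda\mu}$ then annihilates the vector
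$(w,0,0)$, so ${\cal D}_{\lambda\mu}=0$. We arrive at our main result:
\begin{equation}
\langle\mu|\hat H_\mathrm{3b}|\lambda\rangle
=-\frac{\alpha L}{3c^2}\,\Delta_3^2\,\Pi_\lambda{\cal T}_{\lambda\mu}.
\label{shell}
\end{equation}
It contains a selection rule: a transition that conserves
$\sum_j\lambda_j^3$ as well as energy and momentum is forbidden at first order
in $\alpha$.

The same argument gives $\Pi_\lambda s_0^2{\cal T}_{\lambda\mu}$ for the density
and $(2/c)\Pi_\lambda(s_0s_2-s_1^2){\cal T}_{\lambda\mu}$ for
$\hat\psi^{\dag2}\hat\psi^2$. These are the results of Refs.~\cite{Slavnov,PC}
in our notation. Three-body collisions are thus governed by the same determinant
as the dynamic structure factor.

\subsection{Small-momentum-transfer limit}
\label{sec:3.1}
Let $|\lambda\rangle$ consist of a Fermi sea filling $[-Q,Q]$ and three
quasiparticles with distinct rapidities $\lambda_a$, $a=1,2,3$, outside it. In
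$|\mu\rangle$ the quantum numbers of these three are shifted by fixed non-zero
integers. We let $L\to\infty$ at fixed $n$ and $\lambda_a$. The shifts
$\varepsilon_j=\lambda_j-\mu_j$ are then $O(L^{-1})$ for the quasiparticles and
$O(L^{-2})$ in the sea.

We use the resolvent $R$ and the dressed powers $h_m$:
\begin{align}
2\pi R(x,x')&=\varphi(x-x')+\int_{-Q}^Q\!ds\,\varphi(x-s)R(s,x'),\nonumber\\
h_m(x)&=x^m+\int_{-Q}^Q\frac{ds}{2\pi}\,\varphi(x-s)h_m(s).
\label{dress}
\end{align}
From them we form
\begin{equation}
u=\frac{h_1}{h_0},\quad y=\frac{h_2}{h_0},\quad
\kappa(x,x')=\frac{2\pi R(x,x')}{h_0(x)h_0(x')}.
\end{equation}
An index $a$ on these functions means evaluation at $\lambda_a$. Quasiparticle
$a$ has velocity $u_a$ and gives up the momentum
$q_a=h_0(\lambda_a)\varepsilon_a$ \cite{KBI}.

We first show that the sea cancels against the norms. Eq.~(\ref{W}) can be
written as $W=2|Y(x+ic)|\sin[(\vartheta_\mu-\vartheta_\lambda)/2]$. In the sea
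$\vartheta_\lambda(\lambda_j)=\vartheta_\mu(\mu_j)$, whence
\begin{align}
W(\lambda_j)/w_j&=\vartheta_\lambda'(\lambda_j)\,\eta_j\,[1+O(L^{-2})],
\nonumber\\
\eta_j&=|Y(\lambda_j+ic)|\prod_{l\ne j}\frac{\lambda_{jl}}{\lambda_j-\mu_l}.
\end{align}
Here $\eta_j=1+O(L^{-1}\ln L)$. The sea blocks of ${\cal G}$ and $G_\lambda$,
after division of row $j$ by $W(\lambda_j)/w_j$ and
$\vartheta'_\lambda(\lambda_j)$ respectively, therefore tend to the same
invertible integral operator. The ratio of their determinants is
$[1+o(1)]\prod_j\eta_j$.

Since $F_N$ is real, its square is Eq.~(\ref{main}) times the same expression
with $\lambda\leftrightarrow\mu$. This exchange turns $\eta_j$ into
$\eta_j^{-1}[1+O(L^{-2})]$, because $\varepsilon_j=O(L^{-2})$ and
\begin{equation}
\frac{(\lambda_j-\mu_l)(\mu_j-\lambda_l)}{\lambda_{jl}\,\mu_{jl}}
=1-\frac{\varepsilon_j\varepsilon_l}{\lambda_{jl}\,\mu_{jl}} .
\end{equation}
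There are only $O(L)$ such factors. Hence the sea determinants drop out of the
normalized squared matrix element.

Now we eliminate the sea rows and columns. From $\det G_\lambda$ there remains
$L^3\prod_ah_0(\lambda_a)$. From ${\cal G}$ there remains a symmetric
$3\times3$ matrix with off-diagonal entries $-2\pi R(\lambda_a,\lambda_b)$. It
has the null vector $w_a\approx\varepsilon_a$, which fixes its diagonal. So
Eq.~(\ref{T}) applies to it with $N=3$ and $\varphi\to2\pi R$. The sea
components of ${\cal G}w=0$ give $s_m\approx\sum_a\varepsilon_ah_m(\lambda_a)$.
From ${\cal D}_{\lambda\mu}$ there remains a $5\times5$ determinant with a finite
limit. This limit vanishes on the shell $\sum_aq_a=\sum_au_aq_a=0$, by the
null-vector argument used above.

On the shell we may put
\begin{equation}
(q_1,q_2,q_3)\propto(u_2-u_3,\ u_3-u_1,\ u_1-u_2).
\label{q}
\end{equation}
Up to a sign, the normalized matrix element of $\hat H_\mathrm{3b}$ is
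$\alpha{\cal F}/L^2$, where
\begin{multline}
{\cal F}(\lambda_1,\lambda_2,\lambda_3)=\frac3{c^2}
\Big(\sum_aq_ay_a\Big)^2\prod_ah_0(\lambda_a)\\
\times\Big(\frac{\kappa_{12}\kappa_{13}}{q_2q_3}
+\frac{\kappa_{12}\kappa_{23}}{q_1q_3}
+\frac{\kappa_{13}\kappa_{23}}{q_1q_2}\Big).
\label{small}
\end{multline}
This holds for any $\gamma$ and requires only the linear equations
(\ref{dress}). A similar pole structure is known for density matrix elements
with two particle-hole pairs \cite{DNP} and has been conjectured for three
\cite{Panfil}.

\subsection{Bogoliubov limit}
\label{sec:3.2}
For $\gamma\ll1$, Eq.~(\ref{shell}) has a classical counterpart that covers
finite momentum transfers. We derive it independently. In this subsection
wavenumbers are scaled to $\sqrt{cn}$ and frequencies to $cn$.

At leading order in $\gamma$, a vertex with $r$ quasiparticle lines is the sum
of tree diagrams with one insertion of $\hat H_\mathrm{3b}$. This sum is the
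part of $-\alpha n^3\int dz\,\rho^3$ linear in each of $r$ wave amplitudes
$a_i$, where $n\rho$ is the density of the $r$-wave solution of the
Gross-Pitaevskii equation. We parametrize the Bogoliubov spectrum
$\omega^2=k^2+k^4/4$ by
\begin{equation}
k_i=x_i-x_i^{-1},\qquad \omega_i=(x_i^2-x_i^{-2})/2 .
\end{equation}
Incoming lines have $|x_i|>1$. Outgoing lines have $|x_i|<1$ and carry momentum
$-k_i$. The shell is $\sum_ik_i=\sum_i\omega_i=0$.

The required solution is the dark multisoliton solution \cite{ZS}, continued to
real wavenumbers:
\begin{equation}
\rho=1-\partial_z^2\ln\tau,\quad
\tau=\det\Big[\delta_{ij}+\frac{a_ik_ie^{\theta_i}}{x_i-x_j^{-1}}\Big],
\label{tau}
\end{equation}
with $\theta_j=i(k_jz-\omega_jt)$. We extend the phases to
$\theta_j=\sum_mi^m(x_j^m-x_j^{-m})t_m$, where $t_1=z$ and $t_2=it/2$. Then
$\tau$ is a soliton tau function of the Kadomtsev-Petviashvili hierarchy. In
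particular \cite{JM}, $\tau\cdot\tau$ is annihilated by the Hirota operators
\begin{align}
&D_1^4+3D_2^2-4D_1D_3,\nonumber\\
&D_1^6-20D_1^3D_3-80D_3^2+144D_1D_5-45D_1^2D_2^2,\nonumber\\
&D_1^6+4D_1^3D_3-32D_3^2+36D_2D_4-9D_1^2D_2^2.
\label{KP}
\end{align}

Let $\Phi=\ln\tau$, with subscripts denoting derivatives with respect to $t_m$.
We write $\simeq$ for equality up to constants and total derivatives in $t_1$
and $t_2$, which do not contribute on the shell. Put $I_1=\Phi_{11}^3$,
$I_2=\Phi_{11}\Phi_{1111}$, $I_3=\Phi_{11}\Phi_{13}$ and
$I_4=\Phi_{11}\Phi_{22}\simeq\Phi_{12}^2$. The first operator in Eq.~(\ref{KP})
gives $\Phi_{1111}+6\Phi_{11}^2+3\Phi_{22}=4\Phi_{13}$. Hence
$\Phi_{11}^2\simeq0$ and $\rho^3\simeq-I_1$. The same equation multiplied by
$\Phi_{11}$, and the other two equations, read
\begin{align}
6I_1+I_2-4I_3+3I_4&=0,\nonumber\\
60I_1+30I_2-120I_3-270I_4&\simeq80\,\Phi_{33},\nonumber\\
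60I_1+30I_2+24I_3-54I_4&\simeq32\,\Phi_{33}.
\end{align}
Eliminating $I_3$ and $I_4$ yields $2\Phi_{33}\simeq9I_1+3I_2$.

One more relation follows from the Gross-Pitaevskii equation. By the
conservation laws, the current is $\Phi_{zt}$ and the momentum flux is
$\frac12-\Phi_{tt}$. The hydrodynamic expression for this flux gives
\begin{equation}
\rho\big(\tfrac12-\Phi_{tt}\big)=\Phi_{zt}^2+\tfrac12\rho^3
-\tfrac14(\rho\rho_{zz}-\rho_z^2).
\end{equation}
The left-hand side is $\simeq\Phi_{zt}^2$, so $\rho^3\simeq I_2$. Altogether,
$\rho^3\simeq-\Phi_{33}/3$.

On the shell $\partial^2/\partial t_3^2$ acts as $-(\sum_ik_i^3)^2$. The
multilinear part of $\ln\det$ is a sum over cycles. One quantum corresponds to
$k_i^2a_i=\sqrt{S_{k_i}/N}$, where $S_k=|k|/\sqrt{4+k^2}$. For generic momenta
the vertex is therefore
\begin{equation}
-\alpha n^2N^{1-r/2}\,M_r\prod_i\sqrt{S_{k_i}},
\end{equation}
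\begin{equation}
M_r=(-1)^{r-1}\frac{\big(\sum_ik_i^3\big)^2}{3\prod_ik_i}
\sum_P\prod_i\frac{x_i}{x_ix_{Pi}-1},
\label{Mr}
\end{equation}
where $P$ runs over the $(r-1)!$ permutations that consist of a single cycle.

For $r=4$ and 5 the sum can be done in terms of the elementary symmetric
polynomials $e_m$ of the $x_i$. The shell is $e_{r-1}=e_1e_r$,
$e_{r-2}=e_2e_r$, and on it $\sum_ik_i^3=3(e_3-e_{r-3}/e_r)$. The common
denominator is \cite{Jury}
\begin{equation}
\prod_{i<j}(1-x_ix_j)=\det_{1\le i,j<r}(e_{j-i}-e_{i+j}).
\label{jury}
\end{equation}
On the shell this matrix becomes triangular if $e_r$ times column $r-j$ is added
to column $j$, for $j<r/2$.

For $r=4$, the branch $e_4=1$ is forward scattering, and the process
$1\leftrightarrow3$ has $e_2=0$. Eq.~(\ref{jury}) then equals
$(1-e_4^2)(1-e_4)$. The numerator of $\sum_P\prod_i(x_ix_{Pi}-1)^{-1}$ is
$2(3-e_2+3e_4)$, and $\prod_ik_i=(1-e_1^2)(1+e_4)^2/e_4$. Thus
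\begin{equation}
M_4=\frac{18\,e_1^2}{e_1^2-1},\qquad e_1=\sum_i\frac{\omega_i}{k_i}.
\label{M4}
\end{equation}
The result depends only on the sum of the phase velocities. It equals 18 for a
fast particle and 24 for phonons ($e_1=2$), in agreement with
Refs.~\cite{TPG,RM16}. The phononic limit of Ref.~\cite{Mazets} is different.
The discrepancy comes from the term $1/(qq')$ in the function ${\cal Y}_{qq'}$
of that paper, whose sign must be reversed because one of the two lines is
incoming and the other outgoing.

For $r=5$, Eq.~(\ref{jury}) equals $(1-e_2)(1-e_5^2)^2$. The complement of a
5-cycle is again a 5-cycle, so the numerator is
\begin{multline}
\sum_P\prod_i(x_ix_{Pi}-1)=4(-6+3e_2-e_1e_3-2e_4\\
+e_2e_4+2e_1e_5-3e_3e_5+6e_5^2).
\end{multline}
On the shell this is $12(e_2-2)(1-e_5^2)$. With
$\prod_ik_i=[(1+e_2)^2-e_1^2](e_5-e_5^{-1})$ we obtain the vertex for the
processes $2\leftrightarrow3$ and $1\leftrightarrow4$:
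\begin{equation}
M_5=\frac{36\,e_2^2\,(e_2-2)}{(e_2-1)\,[(e_2+1)^2-e_1^2]}.
\label{M5}
\end{equation}
For two fast particles turning into three it tends to the free-boson value 36.
For five phonons that move in the same direction ($e_1=5$, $e_2=10$) it tends to
$100/3$.

\section{Kinetic equation}
\label{sec:4}
\subsection{General approach}
\label{sec:4.0}
By Fermi's golden rule, the probabilities of the Bethe states obey
$\dot p_\lambda=\sum_\mu\Gamma_{\lambda\mu}(p_\mu-p_\lambda)$. The sum runs over
states of equal momentum, and Eq.~(\ref{shell}) gives
\begin{equation}
\Gamma_{\lambda\mu}=\frac{2\pi\alpha^2L^2}{9c^4}\,
\frac{\Delta_3^4\,{\cal T}_{\lambda\mu}{\cal T}_{\mu\lambda}}
{\det G_\lambda\det G_\mu}\,\delta(\Delta_2/2).
\label{master}
\end{equation}
No assumption about the coupling or the degeneracy of the gas enters these
rates.

We treat two cases in which low-energy theory fixes the form of the vertex up to
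one coefficient, which Eq.~(\ref{small}) supplies. Both involve the Fermi
points. There $u(Q)=v$ is the speed of sound and $h_0(Q)=\sqrt K$, where
$K=\pi n/v$ is the Luttinger parameter; also $dn/dQ=K/\pi$ \cite{KBI}. We define
\begin{equation}
\sigma=-\gamma\frac{d\ln K}{d\gamma},\qquad
\sigma_1=-\gamma\frac{d\sigma}{d\gamma}.
\end{equation}

Differentiating Eqs.~(\ref{dress}) and integrating by parts, we obtain
\begin{align}
\partial_xh_m&=mh_{m-1}-\sum_\pm\pm R(x,\pm Q)h_m(\pm Q),\nonumber\\
\partial_Qh_m&=\sum_\pm R(x,\pm Q)h_m(\pm Q),\nonumber\\
(\partial_x+\partial_{x'})R&=-\sum_\pm\pm R(x,\pm Q)R(\pm Q,x'),\nonumber\\
\partial_QR&=\sum_\pm R(x,\pm Q)R(\pm Q,x').
\end{align}
Let $R_\pm=R(Q,\pm Q)$ and $\kappa_\pm=2\pi R_\pm/K$. A dot denotes the total
derivative $d/dQ=v^{-1}n\,d/dn$ at fixed $c$. Using parity, we find
\begin{gather}
\dot K=4KR_-,\qquad \dot R_+=2R_-^2,\nonumber\\
u'(Q)=1-2vR_-,\qquad y'(Q)=2v,\nonumber\\
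\kappa_-'\equiv\partial_x\kappa(x,-Q)\big|_{x=Q}
=\frac\pi K(\dot R_--2R_-^2).
\label{edge}
\end{gather}
Since $R_+=1/(\pi c)$ at $Q=0$, the first line gives
\begin{equation}
R_-=\frac\sigma{4v},\quad R_+=\frac J{\pi c},\quad
J=1+\frac18\int_\gamma^\infty\!d\gamma'\,K\sigma^2 .
\label{J}
\end{equation}

\subsection{Decay of a slow quasiparticle}
\label{sec:4.1}
For $k\ll n\min(1,\gamma^{3/4})$ the excitations are fermions with energy
$v|k|+k^2/(2m^*)$ \cite{RM16}. Here
$1/m^*=u'(Q)/\sqrt K=(1-\sigma/2)/\sqrt K$. We use the following result of
Ref.~\cite{MF}. The on-shell amplitude for two right movers to scatter from
$k_1,k_2$ to $k_1',k_2'$, with a left mover taking the recoil, is
$\Lambda(k_1-k_2)(k_1'-k_2')/L^2$ with a constant $\Lambda$. The
zero-temperature decay rate is
\begin{equation}
\Gamma=\frac{3\Lambda^2k^8}{5120\,\pi^3m^*v^2}.
\label{MFrate}
\end{equation}

To find $\Lambda$ we let $\lambda_1,\lambda_2\to Q$ and $\lambda_3\to-Q$ in
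Eq.~(\ref{small}). Then $k_1-k_2=\sqrt K\lambda_{12}$, and Eq.~(\ref{q}) gives
$q_1\approx-q_2\approx2v$ and $q_3=u'(Q)\lambda_{12}$. Since $y$ is even,
$\sum_aq_ay_a\approx2vy'(Q)\lambda_{12}$. Over the common denominator
$q_1q_2q_3$, the last bracket of Eq.~(\ref{small}) has the numerator
$\kappa_{12}[q_1(\kappa_{13}-\kappa_{23})-q_3\kappa_{23}]
+q_3\kappa_{13}\kappa_{23}$. Hence
\begin{equation}
\frac{\cal F}{(k_1-k_2)^2}\to\frac{12v^2\sqrt K}{c^2}
\Big[\kappa_+\kappa_--\kappa_-^2-\frac{2v\kappa_+\kappa_-'}{u'(Q)}\Big].
\end{equation}
By Eq.~(\ref{edge}) the square bracket equals
\begin{equation}
\frac{4\pi^2}{K^2}\Big[R_+\frac{R_--v\dot R_-}{1-2vR_-}-R_-^2\Big].
\end{equation}
Inserting Eq.~(\ref{J}) and $4v^2\dot R_-=\sigma_1-\sigma(1-\sigma)$, we get
$|\Lambda|=3\pi^2\alpha|C|/(c^2K^{3/2})$, where
\begin{equation}
C(\gamma)=\frac{8J}{\gamma K}\Big(\sigma-\frac{\sigma_1}{2-\sigma}\Big)
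-\sigma^2 .
\label{C}
\end{equation}
The decay rate at arbitrary coupling is
\begin{equation}
\Gamma=\frac{27\,\alpha^2n^2}{5120\,\pi}\,
\frac{(1-\sigma/2)\,C^2}{\gamma^4K^{3/2}}\Big(\frac kn\Big)^8 .
\label{rate}
\end{equation}
Its dependence on $\gamma$ is fixed by the single function $K(\gamma)$.

Both ends of the coupling range provide a check. For $\gamma\ll1$ we have
$K=\pi/\sqrt\gamma$ and $\sigma=1/2$. The quantity $-2R_+$ is the $Q$-derivative
of the logarithm of the Fredholm determinant of Eq.~(\ref{dress}). The
Szeg\H{o}-Kac formula \cite{Kac} therefore gives
$R_+\to-\int\frac{ds}{2\pi}\ln(1-e^{-c|s|})$, that is, $J\to\pi^2/6$. Then
$C=2K/3$ and
\begin{equation}
\Gamma=\frac{36}{5\pi}\,\alpha^2n^2\sqrt K\Big(\frac k{\sqrt8\,v}\Big)^8 .
\end{equation}
This is Eq.~(70) of Ref.~\cite{RM16} for contact interaction, obtained there
without the Bethe ansatz.

For $\gamma\gg1$ we use
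$K=(1+2/\gamma)^2-16\pi^2/(3\gamma^3)+O(\gamma^{-4})$ \cite{Ris}. The first term
alone makes $C$ vanish identically. The second gives $C=192\pi^2/\gamma^4$, so
that
\begin{equation}
\Gamma=\frac{972\,\pi^3}5\,\frac{\alpha^2n^2}{\gamma^{12}}
\Big(\frac kn\Big)^8 .
\end{equation}
The corresponding $|\Lambda|=576\,\alpha(\pi n)^4/c^6$ agrees with the amplitude
$36\alpha/\Pi_\lambda$ for three atoms in vacuum.

\subsection{Fokker-Planck equation}
\label{sec:4.2}
Consider a narrow bunch of quasiparticles with rapidity $\lambda>Q$ and velocity
$u=u(\lambda)$ in a gas at temperature $T\to0$. Following Ref.~\cite{Mazets}, we
keep only the thermally enhanced emission and absorption of two
counterpropagating phonons. The momentum distribution $\delta f_k$ of the bunch
then obeys
\begin{equation}
\partial_t\,\delta f_k=A\,\partial_k\delta f_k+D\,\partial_k^2\delta f_k .
\end{equation}

A quasiparticle couples to the densities of right- and left-moving fermions as
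$V\rho_\mathrm{R}\rho_\mathrm{L}$, with $|V|=\alpha|{\cal F}(\lambda,Q,-Q)|$.
Eq.~(\ref{small}) gives
\begin{multline}
{\cal F}(\lambda,Q,-Q)=
\frac{6vKh_0(\lambda)[y(\lambda)-y(Q)]^2}{c^2(u^2-v^2)}\\
\times\big\{\kappa_-[(u+v)\kappa_\mathrm{R}-(u-v)\kappa_\mathrm{L}]
-2v\kappa_\mathrm{R}\kappa_\mathrm{L}\big\},
\label{V}
\end{multline}
where $\kappa_\mathrm{R,L}=\kappa(\lambda,\pm Q)$.

The conservation laws allow phonons with $|k_{1,2}|=(u\pm v)s$, $s>0$, and the
momentum transfer is $2vs$. The matrix element is $V\sqrt{|k_1k_2|}/(2\pi L)$,
so the spontaneous rate is $V^2|k_1k_2|\,ds/(8\pi^3)$. Emission carries the
factor $(1+\nu_1)(1+\nu_2)$ and absorption the factor $\nu_1\nu_2$, where
$\nu_i=1/(e^{v|k_i|/T}-1)$. The thermal parts of the first two moments of the
momentum transfer yield
\begin{align}
A&=\frac{\pi V^2T^4(u^2-v^2)}{60\,v^3}
\Big[\frac1{(u+v)^4}+\frac1{(u-v)^4}\Big],\\
D&=\frac{V^2v^2(u^2-v^2)}{2\pi^3}\int_0^\infty\!ds\,s^4
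\Big(\nu_1\nu_2+\frac{\nu_1+\nu_2}2\Big).
\end{align}

For a fast particle, $\lambda\gg c,Q$, we have $h_0\approx1$,
$u\approx\lambda$, $y\approx\lambda^2$ and
$\kappa_\mathrm{R,L}\approx(2c/\lambda^2)(1\pm2v/\lambda)$. Then
\begin{equation}
|V|=\frac{36\pi\alpha v\sigma}c,\quad
A=\frac{\pi V^2T^4}{30\,v^3u^2},\quad D=\frac{4T}uA .
\label{fast}
\end{equation}
This value of $V$ can be checked at every $\gamma$. A fast atom feels the
potential $-9\alpha\hat\psi^{\dag2}\hat\psi^2$ \cite{TPG}. The operator
$\hat\psi^{\dag2}\hat\psi^2$ is twice the $c$-derivative of the energy density,
and in the Luttinger liquid it contains the term
$(4\pi v\sigma/c)\rho_\mathrm{R}\rho_\mathrm{L}$.

For $\gamma\ll1$, Eq.~(\ref{fast}) reproduces the low-temperature drift of
Ref.~\cite{Mazets}, whose numerical coefficient 14.6 is $3\pi^4/20$. For $D$ we
find $3\pi^4/5\approx58.4$ in place of the printed 2.45. The integral that
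defines $D$ in that paper also equals $3\pi^4/5$.

\section{Discussion and conclusions}
\label{sec:5}
The results rest on different assumptions. Eqs.~(\ref{main}) and (\ref{shell})
are exact identities at finite $N$ and $L$. Eq.~(\ref{small}) is their
thermodynamic limit for three quasiparticles above the ground state.
Eqs.~(\ref{Mr}), (\ref{M4}) and (\ref{M5}) hold at leading order in $\gamma$.
The rates in Sec.~\ref{sec:4} are of order $\alpha^2$, and the explicit ones
also use the standard low-energy theory of 1D liquids. We have not summed
Eq.~(\ref{master}) over final states for general momentum and temperature.

Two consequences concern experiments. In a short quasicondensate the splitting of
a phonon into three is blocked, because it needs a counterpropagating phonon of
very long wavelength \cite{Mazets}. The process $2\leftrightarrow3$ needs no such
phonon, and Eq.~(\ref{M5}) shows that its amplitude does not vanish. In a
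strongly repulsive gas, at fixed $\alpha$ and $n$, the decay rate of a slow
quasiparticle falls as $\gamma^{-12}$. Eq.~(\ref{rate}) describes the whole
crossover to this regime, including $\gamma\sim1$, where expansions in $\gamma$
and $1/\gamma$ both fail.

In summary, the on-shell matrix element of the three-body interaction between
Lieb-Liniger eigenstates is one determinant times $\Delta_3^2$. It extends the
weak-coupling, four-line vertex to any coupling and any number of excitations,
and it gives the low-energy kinetic coefficients in closed form.

\end{document}
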